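\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Indices of iterates: a short proof]{A short proof of the realization of Dold sequences by orientation-reversing homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C25, 55M20}
\keywords{Fixed point index, Dold's congruences, orientation-reversing homeomorphism, H\'enon map}

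\begin{abstract}
We give a short proof of a theorem of Graff and Top\'or: for $m\geq 3$, Dold's congruences are the only constraint on the local fixed point indices of the iterates of an orientation-reversing homeomorphism of $\R^m$. One explicit formula defines a diffeomorphism of $\R^m$ with prescribed periodic orbits, and the Lefschetz--Hopf formula shows that the point at infinity has the required indices.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of $\R^m$ and let $p$ be an isolated fixed point of every iterate $f^n$, $n\geq1$. The fixed point indices $\ind(f^n,p)$ then form a sequence of integers, which obeys the congruences of Dold \cite{Dold}. Whether it obeys anything else depends on the dimension.

In the plane it does. Strong restrictions were found by Brown \cite{Brown} when $f$ preserves orientation and by Bonino \cite{Bonino} when $f$ reverses it; see also \cite{RSplane}. For $m\geq3$, Babenko and Bogatyi \cite{BB} realized every sequence allowed by the congruences by an orientation-preserving homeomorphism.

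Orientation-reversing homeomorphisms of $\R^3$ were studied by Hern\'andez-Corbato, Le Calvez and Ruiz del Portal \cite{HLR}, who determined the possible sequences when $\{p\}$ is an isolated invariant set. Graff and Top\'or \cite{GT} then proved that without this hypothesis all the additional restrictions disappear, for every $m\geq3$ (Theorem \ref{main} below). Their proof uses two separate constructions. Even periods are handled by a realization theorem in a half-space, which relies on a bound for the Jacobsthal function. Odd periods are handled by infinitely many bouquets of cones carrying elliptic or hyperbolic dynamics. The indices are then assembled, case by case, with the Mayer--Vietoris formula.

The purpose of this note is to prove their theorem more simply. We place $p$ at infinity. Every homeomorphism of $\R^m$ extends to $S^m=\R^m\cup\{\infty\}$, so nothing has to be glued or estimated near $p$. Nor do we need to examine the dynamics there, since the Lefschetz--Hopf formula gives the indices at infinity in terms of the other periodic points. We prescribe those points with a map
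\[
F(z,t)=\bigl(h(z),\ \lambda(z)\,t+1\bigr),\qquad (z,t)\in\R^{m-1}\times\R,
\]
where $h$ has attracting cycles of the desired periods. Over each chosen cycle we take $\lambda=\frac12$ or $\lambda=2$, which creates one periodic orbit, of index $+1$ or $-1$. Over all other periodic points of $h$ we take $\lambda=1$, which creates none. All periods, both signs and all dimensions are treated at once.

Several ingredients have been used before. Local indices are computed by subtracting the contribution of auxiliary periodic orbits from a Lefschetz number in \cite{RSstable} and \cite{HR}, among others. Skew products in polar coordinates, over a map with prescribed periodic orbits, provide the examples in \cite{LRS}, \cite[Section 4.2]{HLR} and \cite{HC}. In the last of these, a drift along the fibres excludes unwanted periodic points, as it does here. Our $h$ is a generalized H\'enon map, and prescribing cycles of such maps by interpolation is a familiar device (cf.\ \cite[Section 11]{Henon}). What this note adds is their combination with affine fibre maps and with the point at infinity. The proof depends only on the three textbook properties of the index listed in Section \ref{sec:index}.

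\section{Basic properties of the fixed point index}\label{sec:index}

\begin{definition}
For $k,n\geq1$, let $\reg_k(n)=k$ if $k$ divides $n$, and let $\reg_k(n)=0$ otherwise.
\end{definition}

By M\"obius inversion, an integer sequence $(d_n)_{n\geq1}$ has exactly one expansion
\[
d_n=\sum_{k=1}^\infty a_k\reg_k(n),\qquad\text{namely with}\quad a_k=\frac1k\sum_{l\mid k}\mu(k/l)\,d_l .
\]
\emph{Dold's congruences} say that all the $a_k$, called \emph{Dold's coefficients}, are integers. To realize every sequence satisfying the congruences is therefore to realize every integer sequence $(a_k)$ of coefficients.

We use the following classical facts; see \cite[Chapter VII]{DoldBook} and \cite{JM}.
\begin{enumerate}
\item[(P1)] The index of an isolated fixed point depends only on the map near that point, and is invariant under topological conjugacy.
\item[(P2)] If $g$ is $C^1$ near a fixed point $q$ and $\det(I-Dg(q))\neq0$, then
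\[
\ind(g,q)=\sgn\det(I-Dg(q)).
\]
\item[(P3)] (Lefschetz--Hopf formula.) If a continuous map $g\colon S^m\to S^m$ has finitely many fixed points, then
\[
\sum_{q\in\Fix(g)}\ind(g,q)=1+(-1)^m\deg g .
\]
\end{enumerate}

\section{The orientation-reversing case}

Suppose that $\{0\}$ is an isolated invariant set of an orientation-reversing homeomorphism of $\R^3$. By \cite[Theorem C]{HLR}, only finitely many of the coefficients $a_k$ at $0$ are then non-zero, $a_1\leq1$, and $a_k\leq0$ for odd $k>1$. The main theorem of \cite{GT} shows that none of this holds in general.

\begin{theorem}[Graff and Top\'or \cite{GT}]\label{main}
Let $m\geq3$ and let $(a_k)_{k\geq1}$ be any sequence of integers. There is an orientation-reversing homeomorphism $f$ of $\R^m$ such that, for every $n\geq1$, the origin is an isolated fixed point of $f^n$ and
\begin{equation}\label{goal}
\ind(f^n,0)=\sum_{k=1}^\infty a_k\reg_k(n).
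\end{equation}
\end{theorem}

\section{The construction used in the proof of Theorem \ref{main}}\label{sec:constr}

Throughout this section, $m\geq3$ and $(b_k)_{k\geq1}$ is an arbitrary sequence of integers.

\subsection{Signed cycles}

For each $k\geq1$ take $|b_k|+2$ abstract cycles of length $k$. Give one of them the sign $+1$, another the sign $-1$, and the rest the sign of $b_k$, so that the signs add up to $b_k$. The disjoint union of all these cycles is countably infinite, and we identify it with $\Z$.

We obtain a permutation $\sigma$ of $\Z$ and signs $\varepsilon_j=\pm1$, $j\in\Z$, with $\varepsilon_{\sigma(j)}=\varepsilon_j$. For every $n\geq1$ the set $\Fix(\sigma^n)$ is finite and non-empty, and
\begin{equation}\label{count}
\sum_{j\in\Fix(\sigma^n)}\varepsilon_j=\sum_{k\mid n}k\,b_k=\sum_{k=1}^\infty b_k\reg_k(n).
\end{equation}

\subsection{Attracting cycles in $\R^{m-1}$}

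Choose a smooth function $u\colon\R\to\R$ such that
\[
u(x)=\sigma(j)-\tfrac14\sigma^{-1}(j)\qquad\text{whenever } j\in\Z \text{ and } |x-j|\leq\tfrac13 .
\]
Write the points of $\R^{m-1}$ as $z=(x,y,w)\in\R\times\R\times\R^{m-3}$, omitting $w$ if $m=3$, and put
\[
h(x,y,w)=\Bigl(u(x)+\frac y2,\ \frac x2,\ \frac w2\Bigr).
\]
This is a diffeomorphism, with inverse $(x,y,w)\mapsto(2y,\,2x-2u(2y),\,2w)$ and with $\det Dh=-2^{1-m}<0$.

Let $p_j=\bigl(j,\tfrac12\sigma^{-1}(j),0\bigr)$, and let $B_j$ be the closed ball of radius $\frac13$ about $p_j$. As the first coordinate shows, these balls are pairwise disjoint and form a locally finite family. Substituting in the definition of $h$ gives
\begin{equation}\label{affine}
h(p_j+v)=p_{\sigma(j)}+Av\qquad\text{for } |v|\leq\tfrac13,
\end{equation}
where $A(x,y,w)=\frac12(y,x,w)$. Since $|Av|=\frac12|v|$, we have $h(B_j)\subset B_{\sigma(j)}$.

\subsection{Definition of the map}

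Put $\lambda_j=2^{-\varepsilon_j}$. Choose a smooth function $\lambda\colon\R^{m-1}\to(0,\infty)$ with $\lambda(p_j)=\lambda_j$ for all $j$ and $\lambda=1$ outside $\bigcup_jB_j$. Define
\begin{equation}\label{defF}
F(z,t)=\bigl(h(z),\ \lambda(z)\,t+1\bigr),\qquad (z,t)\in\R^{m-1}\times\R .
\end{equation}
The map $F$ is bijective and $\det DF=\lambda\det Dh<0$, so it is an orientation-reversing diffeomorphism of $\R^m$.

Let $t_j=1/(1-\lambda_j)$ be the fixed point of $t\mapsto\lambda_jt+1$, and let $q_j=(p_j,t_j)$. The points $q_j$ are distinct.

\subsection{Periodic points and their indices}

\begin{lemma}\label{lem}
For every $n\geq1$, the fixed points of $F^n$ are exactly the points $q_j$ with $j\in\Fix(\sigma^n)$, and $\ind(F^n,q_j)=\varepsilon_j$ for each of them.
\end{lemma}

\begin{proof}
Suppose that $F^n(z,t)=(z,t)$, so that $h^n(z)=z$. The $h$-orbit of $z$ meets $\bigcup_jB_j$, for otherwise the last coordinate of $F^n(z,t)$ would be $t+n$. This union is forward invariant and $z$ is periodic, so $z$ itself lies in some $B_j$. Write $z=p_j+v$. By \eqref{affine},
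\[
p_j+v=h^n(z)=p_{\sigma^n(j)}+A^nv\in B_{\sigma^n(j)} .
\]
The balls are disjoint, so $\sigma^n(j)=j$. Then $v=A^nv$, whence $v=0$ and $z=p_j$.

Now take any $j\in\Fix(\sigma^n)$. Since $\lambda$ equals $\lambda_j$ along the whole orbit of $p_j$,
\[
F^n(p_j,\,t_j+s)=(p_j,\ t_j+\lambda_j^ns)\qquad\text{for all } s\in\R .
\]
Hence $F^n$ has exactly one fixed point on the line $\{p_j\}\times\R$, namely $q_j$. This formula and \eqref{affine} also give
\[
DF^n(q_j)=\begin{pmatrix}A^n&0\\ \ast&\lambda_j^n\end{pmatrix}.
\]
All eigenvalues of $A^n$ have modulus less than $1$, so $\det(I-A^n)>0$. By (P2), $\ind(F^n,q_j)=\sgn(1-\lambda_j^n)=\varepsilon_j$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The number $1+(-1)^{m+n}$ equals $2\reg_1(n)-\reg_2(n)$ if $m$ is odd, and $\reg_2(n)$ if $m$ is even. We may therefore define integers $b_k$ by
\begin{equation}\label{defb}
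\sum_{k=1}^\infty b_k\reg_k(n)=1+(-1)^{m+n}-\sum_{k=1}^\infty a_k\reg_k(n),\qquad n\geq1 .
\end{equation}
Let $F$ be the map \eqref{defF} built from $(b_k)$. Extend it to a homeomorphism $G$ of $S^m=\R^m\cup\{\infty\}$ by setting $G(\infty)=\infty$. Like $F$, the map $G$ reverses orientation, so $\deg G^n=(-1)^n$.

By Lemma \ref{lem}, each set $\Fix(G^n)$ is finite. In particular, $\infty$ is an isolated fixed point of $G^n$. Using (P3) and Lemma \ref{lem}, and then \eqref{count} and \eqref{defb}, we get
\[
\ind(G^n,\infty)=1+(-1)^{m+n}-\sum_{j\in\Fix(\sigma^n)}\varepsilon_j=\sum_{k=1}^\infty a_k\reg_k(n).
\]

Finally, $\sigma$ has a fixed point, so $G$ has a fixed point $q\neq\infty$ and restricts to an orientation-reversing homeomorphism of $S^m\setminus\{q\}$. The inversion $\phi(\xi)=q+\xi/|\xi|^2$, with $\phi(0)=\infty$, is a homeomorphism from $\R^m$ onto $S^m\setminus\{q\}$. Thus
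\[
f=\phi^{-1}\circ G\circ\phi
\]
is an orientation-reversing homeomorphism of $\R^m$, the origin is an isolated fixed point of every $f^n$, and \eqref{goal} follows from (P1). \qed

\section{Concluding remarks}

\begin{remark}
The proof gives a little more than was stated. The map $f$ restricts to a $C^\infty$ diffeomorphism of $\R^m\setminus\{0\}$, each iterate has finitely many fixed points, and all periodic points other than $0$ are hyperbolic.
\end{remark}

\begin{remark}
A change of sign gives the orientation-preserving theorem of Babenko and Bogatyi \cite{BB}. Replace $y/2$ by $-y/2$ in the definition of $h$, and let $u=\sigma(j)+\frac14\sigma^{-1}(j)$ on $[j-\frac13,j+\frac13]$. Then $\det Dh>0$ and \eqref{affine} holds with $A(x,y,w)=\frac12(-y,x,w)$. Lemma \ref{lem} is unaffected, and in Section \ref{sec:proof} the number $1+(-1)^{m+n}$ becomes $(1+(-1)^m)\reg_1(n)$.
\end{remark}

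\begin{remark}
As in \cite{GT}, periodic orbits of growing periods accumulate at the origin. The construction therefore does not answer the question, posed at the end of that paper, of whether this can always be avoided in $\R^3$. The separate results of \cite{GT} on boundary-preserving homeomorphisms of a half-space are neither used nor reproved here.
\end{remark}

\end{document}
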